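\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Error-Correcting Gray Codes for Rank Modulation with Asymptotically Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much smaller an error-correcting code for rank modulation must be if it is also required to be a Gray code under ``push-to-the-top'' operations. For every fixed minimum distance $d$, in both Kendall's $\tau$-metric and the $\ell_\infty$-metric, we show that the largest cyclic Gray code is within a constant factor of the largest unrestricted code. In particular, there are Gray codes of size $\Theta(n!/n^t)$ that correct $t$ Kendall errors, matching the order of the sphere-packing bound. When $d$ may grow with the length $n$, the ratio of the two optimal redundancies tends to $1$. This holds uniformly for $2\le d<n$ in the $\ell_\infty$-metric, and for $3\le d\le(1-\eps)n$ in Kendall's $\tau$-metric, where $d\ge n$ is impossible for a Gray code.
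\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} a flash memory it is cheap to add charge to a cell and expensive to remove it. Rank modulation \cite{JMSB} works around this asymmetry. It stores data in the permutation that ranks $n$ cells by charge, and it writes only by raising one cell above all the others. This is called a ``push-to-the-top'' operation. A list of distinct permutations, each one push away from its predecessor, is a Gray code, and it turns the group of cells into one logical cell with many levels.

Noise may change the stored permutation, so the codewords should also be far apart. Two metrics have received most of the attention: Kendall's $\tau$-metric $\cK$ \cite{JSB,BM} and the $\ell_\infty$-metric \cite{TS,KLTT}. Write $A(n,d)$ for the largest size of a code with minimum distance $d$, and $G(n,d)$ for the largest size of such a code that is also a cyclic Gray code. The basic question is how $G$ compares with $A$.

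Yehezkeally and Schwartz \cite{YS12} began this study with $d=2$, the case of snake-in-the-box codes. In Kendall's $\tau$-metric, the improvements in \cite{HE,ZG} led to Holroyd's theorem \cite{Hol} that $G_\cK(n,2)=A_\cK(n,2)=n!/2$ for odd $n\ge7$. Size $(1-o(1))n!/2$ for even $n$ was obtained in \cite{YS17}. Holroyd describes the problem for general distances, but we know of no earlier family of large Gray codes that corrects even one Kendall error.

In the $\ell_\infty$-metric, the snakes of \cite{YS12} were enlarged in \cite{WF}, and Gray codes of arbitrary distance were constructed in \cite{YS17}. For fixed $d$ these codes have size $n!\,d^{-n+o(n)}$, which is exponentially smaller than $A_\infty(n,d)$. The value $A_\infty(n,2)=n!/2^{\lfloor n/2\rfloor}$ is known \cite{KSS,BHMS}. For fixed $d\ge3$, to our knowledge, even the exponential order of $A_\infty(n,d)/n!$ is open.

In this paper we show that the Gray property costs very little in either metric. Theorems \ref{th:K} and \ref{th:inf} state that
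\begin{align*}
G_\cK(n,d)&\ge A_\cK(n,d)\,e^{-c_\eps\min\{d,\;n\ln\ln n/\ln n\}},\\
G_\infty(n,d)&\ge A_\infty(n,d)\,e^{-c\min\{d^{13},\;n^{0.97}\}},
\end{align*}
the first for $d\le(1-\eps)n$ and the second for all $d<n$. For fixed $d$ both losses are constants, and in general they are of smaller order in the exponent than the redundancy that any code needs. Except for large $\ell_\infty$-distances, where the construction is explicit, the proofs start from an arbitrary optimal code. They need no knowledge of its size or structure.

The difficulty is that the words of an optimal code need not be one push apart, and a path between two of them may pass close to many others. We use a small part of the permutation to record, in a way that survives errors, which path is being followed. That part also carries information, so little is wasted on it. The paths are then assembled by cycle joining, a standard method that was applied to these transitions in \cite{HRW,HE,Hol}.

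Section \ref{sec:pre} fixes notation and proves a routing lemma used for both metrics. Section \ref{sec:K} treats Kendall's $\tau$-metric, and Section \ref{sec:inf} treats the $\ell_\infty$-metric. Section \ref{sec:con} lists the questions that remain.

\section{Preliminaries}\label{sec:pre}

We write a permutation $\sigma\in S_n$ of $[n]=\{1,\dots,n\}$ as a list $[\sigma(1),\dots,\sigma(n)]$ of \emph{symbols}, with position $1$ at the top. The \emph{push} $t_i$, $2\le i\le n$, moves the symbol in position $i$ to the top and keeps the order of the others. The images of $\sigma$ under powers of $t_n$ are its \emph{rotations}. An \emph{adjacent transposition} exchanges the symbols in two neighboring positions. For real $x$, $\|x\|$ is the distance from $x$ to the nearest integer.

We use the metrics of \cite{YS12}. The distance $d_\cK(\sigma,\sigma')$ is the least number of adjacent transpositions that turn $\sigma$ into $\sigma'$. It equals the number of pairs of symbols that $\sigma$ and $\sigma'$ order differently. The other distance is $d_\infty(\sigma,\sigma')=\max_i|\sigma(i)-\sigma'(i)|$.

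\begin{definition}
A \emph{cyclic Gray code} is a cyclic sequence of distinct permutations in which each is obtained from the previous one by a push. For a metric $\cM$, let $A_\cM(n,d)$ be the largest size of a subset of $S_n$ with pairwise distances at least $d$. Let $G_\cM(n,d)$ be the largest size of a cyclic Gray code with this property. The \emph{redundancy} of a code of size $M$ is $\ln(n!/M)$.
\end{definition}

A push has length at most $n-1$ in both metrics, so only $d<n$ is of interest. In that range $G_\cM(n,d)\ge2$. For $\cK$, take all rotations of one permutation. For $\ell_\infty$, apply $t_2$ twice to $[1,n,\dots]$. Hence small $n$ affect only the constants in our theorems, and \emph{we assume throughout that $n$ is sufficiently large}.

If two vertices lie on disjoint directed cycles, exchanging their successors merges the cycles. Doing this once for each edge of a tree whose vertices are disjoint cycles leaves a single cycle. In particular, the transpositions given by the edges of a tree, multiplied in any order, permute its vertices in one cycle \cite{Den}.

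The next lemma connects the words of a code by paths and sorts the paths into a bounded number of mutually harmless families.

\begin{lemma}\label{lem:routes}
Let $H$ be a finite group, and let $\Sigma$ be a set of at most $n$ involutions such that every element of $H$ is a product of at most $n^2$ of them. Let $B=B^{-1}\subseteq H$ contain the identity, and say that $x,y$ \emph{conflict} if $x^{-1}y\in B$. Let $C\subseteq H$ be a maximal set in which no two distinct elements conflict. Let \emph{clashing} be a reflexive symmetric relation on $H$ in which each element clashes with at most $\Delta$ elements.

Then there is a tree with vertex set $C$ and oriented edges such that:
\begin{enumerate}
\item Each edge has a \emph{route}, a walk from its first endpoint to its second with at most $n^2$ steps $x\mapsto xs$, $s\in\Sigma$.
\item The edges can be colored with $Q\le4n^5|B|^2\Delta$ colors so that, for distinct edges of one color, no element of one route clashes with an element of the other.
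\end{enumerate}
In particular, edges with a common endpoint have different colors.
\end{lemma}

\begin{IEEEproof}
By maximality, each $x\in H$ conflicts with some $c(x)\in C$, and $c(x)=x$ for $x\in C$. For $s\in\Sigma$ we have $c(x)^{-1}c(xs)\in B\Sigma B$. So the graph on $C$ with edges $(c,cg)$, $g\in B\Sigma B$, is connected. Take a spanning tree. Fix for each $g$ an expression as a product of at most $n^2$ elements of $\Sigma$. The route of $(c,cg)$ consists of the products of $c$ with the prefixes of that expression.

An element of a route, together with $g$ and the length of the prefix, determines the edge. Thus each element lies on at most $(n^2+1)n|B|^2$ routes. Each route therefore clashes with at most $(n^2+1)^2n|B|^2\Delta$ routes, itself included, and a greedy coloring finishes the proof.
\end{IEEEproof}

\section{Kendall's $\tau$-Metric and $\cK$-Gray Codes}\label{sec:K}

Fix $\eps\in(0,1)$ and let $2\le d\le(1-\eps)n$. Constants in this section may depend on $\eps$. Put $\eta=\eps/4$ and $\Lambda=d\ln(en/d)$, so that $\ln n\le\Lambda\le n$. Define
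\[
k=44\left\lceil\frac{\Lambda}{\ln n}\right\rceil,\quad m=n-k,\quad h=\left\lceil\frac{5(d+k)}{k}\right\rceil .
\]
Then
\begin{equation}\label{eq:kh}
k=O(\min\{d,n/\ln n\}),\qquad h=O(\min\{d,\ln n\}).
\end{equation}

We call $1,\dots,m$ \emph{data symbols} and the other $k$ symbols \emph{markers}. The data symbols will rotate steadily, while each marker is pushed at its own frequency. The positions of the markers then act as the hands of a clock with a very long period. During one period the data symbols hold a word of an optimal code, and at prescribed times they move to another word.

\subsection{Building Blocks}

We first choose the frequencies. The argument is of Gilbert--Varshamov type, applied to a line on a torus. Such curves are familiar from analog coding \cite{VC}.

\begin{lemma}\label{lem:clock}
There are a constant $c_1$, a multiple $T$ of $m$ with $T\ge(m/(c_1h))^k$, and numbers $f_1,\dots,f_k$ such that each $f_iT$ is an integer, $1+\eta/4\le mf_i\le1+\eta$, and
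\[
\sum_{i=1}^k\|f_is\|\ge\frac{3kh}{m}\qquad\text{whenever }3h\le|s|\le T/2 .
\]
\end{lemma}

\begin{IEEEproof}
Let $\beta=h/m$. Choose $v_1,\dots,v_k$ independently and uniformly in $[1+\eta/3,1+2\eta/3]$, and put $N(x)=\sum_i\|v_ix\|$. For fixed $x\ge1/4$, the number $v_ix$ is uniform on an interval of length at least $\eta/12$. So $\|v_ix\|$ has density at most $26/\eta$, and
\[
\Pr[N(x)\le8k\beta]\le\Big(\frac{26}{\eta}\Big)^k\frac{(8k\beta)^k}{k!}\le\Big(\frac{600\beta}{\eta}\Big)^k .
\]
Let $X=\frac\beta2(600\beta/\eta)^{-k}$, which tends to infinity with $n$. By the union bound, some choice of the $v_i$ has $N>8k\beta$ at all points $1/4+j\beta$, $j=0,1,\dots$, up to $X$. Since $N$ is $2k$-Lipschitz, $N>6k\beta$ on all of $[1/4,X]$.

Let $x^*$ be the least $x\ge1/4$ with $N(x)\le6k\beta$. It exists by Dirichlet's approximation theorem, and $x^*>X$. Let $a_i$ be an integer nearest to $v_ix^*$, and set $T=m\lfloor x^*\rfloor$ and $f_i=a_i/T$. Then $mf_i=v_i+O(1/X)$ lies in the required range. Also $T\ge mX/2$, which gives the bound on $T$ with $c_1=1200/\eta$.

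We may assume $s>0$. If $3h\le s\le m/4$, then $\|f_is\|=f_is\ge3\beta$ for each $i$. If $m/4\le s\le T/2$, put $x=sx^*/T\in[1/4,x^*/2]$. Then
\[
|f_is-v_ix|=\frac{x}{x^*}|a_i-v_ix^*|\le\frac12\|v_ix^*\|,
\]
so $\sum_i\|f_is\|\ge N(x)-N(x^*)/2>3k\beta$.
\end{IEEEproof}

Next we need a code that keeps its distance while it rotates. Let $\rho=t_m$ act on $S_m$. Say that $w,w'\in S_m$ \emph{conflict} if
\begin{equation}\label{eq:conf}
d_\cK(\rho^uw,\rho^{u'}w')<d\ \text{ for some }u,u'\text{ with }|u-u'|\le3h .
\end{equation}
Renaming symbols preserves this relation, so it has the form $w^{-1}w'\in B$. By counting inversion vectors, a ball of radius $d$ in $S_m$ has at most $\binom{m+d}{d}$ elements. Hence
\begin{equation}\label{eq:B}
|B|\le m(6h+1)\binom{m+d}{d}\le e^{4\Lambda}.
\end{equation}

\begin{lemma}\label{lem:rot}
There is a set of at least
\[
A_\cK(m,d)\,e^{-O(\min\{d,\,n/\ln n\})}
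\]
permutations in $S_m$, no two of which conflict.
\end{lemma}

\begin{IEEEproof}
Suppose \eqref{eq:conf} holds. Let a symbol $x$ have positions $p(x)$ in $\rho^uw$ and $p'(x)$ in $\rho^{u'}w'$. Put $z(x)=p(x)-u$ and $z'(x)=p'(x)-u'$. Modulo $m$, these are the positions of $x$ in $w$ and $w'$. With $R=d+3h$ we have $|z(x)-z'(x)|<R$. Say that $x$ \emph{crosses} if $\lceil z(x)/m\rceil\ne\lceil z'(x)/m\rceil$.

We claim that if no symbol crosses, then $d_\cK(w,w')<d$. In that case $z(x)-z'(x)$ is exactly the difference of the positions of $x$ in $w$ and $w'$. Summing over $x$ gives $u=u'$, and we may take $0\le u<m$. The top $u$ symbols of $\rho^uw$ are those with $z(x)\le0$, so they form the same set as the top $u$ symbols of $\rho^uw'$. Moving this set back to the bottom of both lists does not change their distance, which proves the claim.

It remains to find a large subcode of an optimal code in which conflicting words have no crossing symbol.

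\emph{Case $d\le n/\ln n$.} Color a random set of $\lfloor m/2\rfloor$ symbols red and the rest blue. Keep the words whose first $R$ symbols are red and whose last $R$ symbols are blue. Since $R\le m/12$, each word is kept with probability at least $3^{-2R}=e^{-O(d)}$. A crossing symbol would be among the first $R$ symbols of one word and the last $R$ of the other, which is impossible.

\emph{Case $d>n/\ln n$.} We have $m-R\ge\eps n/2$, so we can split the positions into $J=O(1)$ intervals of length at most $m-R$. Give each word $w$ the map $\lambda_w:[m]\to[J]$ that tells which interval contains each symbol. Suppose $\lambda_w(x)=\lambda_{w'}(x)$. Then $z(x)-z'(x)$ and the difference of the positions of $x$ in $w,w'$ are congruent modulo $m$ and less than $m$ apart. So they are equal, and $x$ does not cross.

Now $\sum_x|p(x)-p'(x)|<2d$, so at most $2\sqrt n$ symbols have $|p(x)-p'(x)|>\sqrt n$. Any other symbol with $\lambda_w(x)\ne\lambda_{w'}(x)$ lies, in $w$, within $\sqrt n+3h$ of an end of an interval. Thus for conflicting words the two maps differ in at most $D=O(\sqrt n)$ places. Greedily color all maps $[m]\to[J]$ with at most $(mJ)^D$ colors, so that distinct maps differing in at most $D$ places get different colors. Keep the codewords whose maps have the most popular color. Conflicting words that are kept have equal maps, and the loss is a factor $e^{O(\sqrt n\ln n)}$.
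\end{IEEEproof}

The last building block separates words that are close in time.

\begin{lemma}\label{lem:local}
If $\sigma'$ is obtained from $\sigma$ by $j$ pushes, where $1\le j\le r$ and all are on indices greater than $r$, then $d_\cK(\sigma,\sigma')\ge r$.
\end{lemma}

\begin{IEEEproof}
A push lowers each symbol by at most one position. Hence the $j$ pushed symbols are distinct, and none is among the top $r-j+1$ symbols of $\sigma$. This gives $j(r-j+1)\ge r$ reversed pairs.
\end{IEEEproof}

\subsection{Construction}

Let $C\subseteq S_m$ be a largest set without conflicts. Apply Lemma \ref{lem:routes} to $H=S_m$, with $\Sigma$ the adjacent transpositions and with clashing the same as conflicting. Let $Z=(n^2+8)m$. By \eqref{eq:kh}, \eqref{eq:B} and Lemma \ref{lem:clock},
\[
QZ\le n^{10}e^{12\Lambda}\le e^{22\Lambda}\le n^{k/2}\le T .
\]

We describe a periodic schedule of symbols to be pushed. Time is divided into \emph{steps} $u\in\mathbb Z$. Each step consists of one push of a data symbol, followed by pushes of some markers in increasing order. A \emph{lap} is a run of $T$ steps starting at a multiple of $T$. The first $QZ$ steps of a lap form $Q$ \emph{slots}, one for each color. Within a slot we number the steps $0,\dots,Z-1$, and we call steps $4m,\dots,Z-4m-1$ its \emph{window}.

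\emph{Data symbols.} Write the list of data symbols after step $u$ as $\rho^uw(u)$, and call $w(u)$ the \emph{frame}. Normally a step pushes the last data symbol, and the frame does not change. A step may instead push the next-to-last one. Since
\[
t_{m-1}[\dots,a,b]=t_m[\dots,b,a],
\]
this exchanges $a$ and $b$ in the frame. In any $m$ consecutive steps, each pair of neighboring positions of the frame reaches the bottom once. So during a window the frame can follow any route, in either direction.

Outside the windows the frame stays fixed at an element of $C$. If at the start of a slot it is an endpoint of an edge with that slot's color, then during the window it follows the route to the other endpoint. The \emph{flag} of the slot is $1$ if it travels along the orientation of the edge, $2$ if it travels against it, and $0$ if there is no such edge and the frame stays fixed.

A lap thus acts on $C$ as a product of the transpositions of the tree, which is one cycle. Since $m$ divides $T$, the data schedule has period $|C|T$.

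\emph{Markers.} Marker $i$ is \emph{due} at step $u$ if the fractional part of $f_iu$ is less than $f_i$. This condition has period $T$. The marker is pushed at the step when it is due, with one exception. If $i\le k/2$ and the marker is due at one of the steps $m,\dots,Z-m-1$ of a slot with flag $\varphi$, then the push is delayed by $\varphi h$ steps.

Every symbol is pushed in every lap. After each push, list the symbols in order of their latest pushes, the most recent first. This gives a cyclic sequence $\Gamma$ of at least $|C|T$ permutations, each one push from its predecessor, in which the data symbols are ordered as prescribed.

\begin{lemma}\label{lem:Kdist}
Any two entries of $\Gamma$ are at Kendall distance at least $d$.
\end{lemma}

\begin{IEEEproof}
The number of steps between consecutive pushes of marker $i$ is within $2h+1$ of $1/f_i$. It therefore lies between $r=\lceil(1-2\eta)m\rceil$ and $m-1$. It follows that a pushed data symbol always starts below every marker. So the number $y_i$ of data symbols above marker $i$ equals the number of steps since that marker was last pushed. It also follows that every push is on an index greater than $r$. Note that $r\ge d$ and $r\ge3h+k$.

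Call the $|C|$ translates of the schedule by multiples of $T$ \emph{strands}. Outside the windows, the frames of the strands are the distinct elements of $C$. Suppose two different entries $\sigma,\sigma'$ of $\Gamma$ have distance less than $d$. We may regard them as occurring on two strands, possibly equal, in steps $u,u'$, where $s=u-u'$ satisfies $|s|\le T/2$.

\emph{The times are close.} Let $\delta_i$ be the delay of the latest push of marker $i$ in $\sigma$. The marker was due at step $u-y_i-\delta_i$, so $f_i(u-y_i-\delta_i)$ has fractional part less than $f_i$. The same holds for $\sigma'$, with primes. Hence
\[
\|f_i(s-\delta_i+\delta_i')\|\le f_i(|y_i-y_i'|+1).
\]
An adjacent transposition changes at most one $y_i$, and by at most $1$. Thus $\sum_i|y_i-y_i'|<d$. Since $f_i\le2/m$,
\begin{equation}\label{eq:read}
\sum_{i=1}^k\|f_i(s-\delta_i+\delta'_i)\|\le\frac{2(d+k)}{m}<\frac{kh}{2m}.
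\end{equation}
Only $k/2$ markers are ever delayed, each by at most $2h$. Therefore $\sum_i\|f_is\|<kh/(2m)+2kh/m$, and Lemma \ref{lem:clock} gives $|s|<3h$.

\emph{The strands are different.} Otherwise $\sigma$ and $\sigma'$ are at most $3h+k$ pushes apart, contrary to Lemma \ref{lem:local}.

\emph{The frames give a contradiction.} Deleting the markers does not increase the distance, so the frames of $\sigma$ and $\sigma'$ conflict. If neither $u$ nor $u'$ is in a window, these frames are distinct elements of $C$, which is impossible. So both times are among the steps $3m,\dots,Z-3m-1$ of one slot. Let $\varphi,\varphi'$ be the flags of this slot on the two strands. The latest push of every marker was due during steps $m,\dots,Z-m-1$ of the slot. Hence $\delta_i-\delta_i'$ equals $(\varphi-\varphi')h$ for $i\le k/2$, and $0$ for $i>k/2$.

All arguments of $\|\cdot\|$ in \eqref{eq:read} now have absolute value at most $10h/m<1/2$. If $\varphi\ne\varphi'$, the left side of \eqref{eq:read} is at least
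\[
\frac{k}{2m}\big(|s-(\varphi-\varphi')h|+|s|\big)\ge\frac{kh}{2m},
\]
a contradiction. If $\varphi=\varphi'=0$, the frames are distinct elements of $C$. If $\varphi=\varphi'\ne0$, they lie on the routes of distinct edges of one color. In neither case can they conflict.
\end{IEEEproof}

\subsection{Size and Redundancy}

\begin{theorem}\label{th:K}
For every $\eps>0$ there is a constant $c_\eps$ such that, for all $2\le d\le(1-\eps)n$,
\[
G_\cK(n,d)\ge A_\cK(n,d)\exp\Big(-c_\eps\min\Big\{d,\frac{n\ln\ln n}{\ln n}\Big\}\Big).
\]
\end{theorem}

\begin{IEEEproof}
Splitting a code according to its last $k$ symbols gives
\begin{equation}\label{eq:short}
A_\cK(n,d)/n!\le A_\cK(m,d)/m!,
\end{equation}
so $A_\cK(n,d)\le(2m)^kA_\cK(m,d)$. By Lemma \ref{lem:Kdist}, $\Gamma$ is a cyclic Gray code of distance at least $d$ and size at least $|C|T$. Lemmas \ref{lem:clock} and \ref{lem:rot} give
\[
|C|T\ge A_\cK(n,d)\,(2c_1h)^{-k}e^{-O(\min\{d,\,n/\ln n\})}.
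\]
Finally, $k\ln(2c_1h)$ is $O(kh)=O(d+k)=O(d)$. By \eqref{eq:kh} it is also $O(n\ln\ln n/\ln n)$.
\end{IEEEproof}

\begin{corollary}\label{cor:K}
\begin{enumerate}
\item For fixed $t\ge1$ and $d\in\{2t+1,2t+2\}$, we have $G_\cK(n,d)=\Theta(n!/n^t)$.
\item As $n\to\infty$, uniformly for $3\le d\le(1-\eps)n$,
\[
\ln\frac{n!}{G_\cK(n,d)}=(1+o(1))\ln\frac{n!}{A_\cK(n,d)} .
\]
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
Let $t=\lfloor(d-1)/2\rfloor$. Using only disjoint adjacent transpositions, a ball of radius $t$ has at least $\sum_{j\le t}\binom{\lfloor n/2\rfloor}{j}$ elements. Sphere packing then gives $A_\cK(n,d)=O(n!/n^t)$ for fixed $t$, and a redundancy of $\Omega(\Lambda)$ for all $3\le d<n$.

Barg and Mazumdar \cite{BM} proved that $A_\cK(n,2t+1)=\Omega(n!/n^t)$ for fixed $t$ when $n-2$ is a prime power. Inequality \eqref{eq:short}, which holds for any $m\le n$, extends this to all $n$. Keeping the codewords of the more frequent sign raises the distance to $2t+2$. The first claim now follows from Theorem \ref{th:K}.

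For the second claim we need the exponent in Theorem \ref{th:K} to be $o(\Lambda)$. If $d\le n/\sqrt{\ln n}$, then $d=o(\Lambda)$. Otherwise $n\ln\ln n/\ln n=o(d)$, and $d\le\Lambda$.
\end{IEEEproof}

\section{The $\ell_\infty$-Metric and $\ell_\infty$-Gray Codes}\label{sec:inf}

In this metric a marker cannot be told apart from the symbols of nearby value, and balls are exponentially large even for fixed $d$. We therefore replace the clock by the way in which blocks of symbols are interleaved. Parameters are chosen afresh in each subsection, and all constants are absolute.

Both constructions use the following lemma. For the set of all permutations, this way of joining rotations appears in \cite{HRW}.

\begin{lemma}\label{lem:join}
Let $W\subseteq S_n$ be a nonempty set of permutations that begin with $1$ and are connected by adjacent transpositions inside $W$. Then the $n|W|$ rotations of members of $W$ can be arranged in a cyclic Gray code. In this code, $\sigma$ is followed by $t_n\sigma$ unless exchanging its last two symbols gives another of these rotations.
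\end{lemma}

\begin{IEEEproof}
Start with the $|W|$ cycles generated by $t_n$, and take a spanning tree of $W$. An edge that exchanges $a$ and $b$ determines rotations $\sigma=[\dots,a,b]$ and $\sigma'=[\dots,b,a]$ of its endpoints. Since $t_{n-1}\sigma=t_n\sigma'$ and $t_{n-1}\sigma'=t_n\sigma$, we may exchange their successors. Different edges use different rotations, so doing this for all edges leaves one cycle.
\end{IEEEproof}

We apply the lemma to sets of linear extensions of a partial order. Such a set is connected, because bubble-sorting one extension into another exchanges only incomparable pairs.

\subsection{Construction for Small Distances}

Let $2\le d\le n^{1/13}$, and put
\[
\ell=3(2d)^{10},\qquad k=2\ell+1,\qquad b=\lfloor(n-4d)/k\rfloor .
\]
Then $b\ge2d$ and $\ell b\ge n/3$. Split $[n]$ into consecutive intervals $V_0,\dots,V_{k+1}$, called \emph{blocks}, with $|V_j|=b$ for $j\in[k]$ and $|V_{k+1}|=d$. Thus $3d\le|V_0|<3d+k$. A block is odd or even according to its index. The \emph{guards} of the boundary between $V_j$ and $V_{j+1}$ are the $d-1$ symbols nearest to it on each side. None of $1,2,3,4,n$ is a guard.

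\begin{definition}
A permutation is \emph{admissible} if it begins with $1$, lists $V_0$ in increasing order and $V_{k+1}$ in decreasing order, and, for each boundary, lists its guards from the odd block before its guards from the even block.
\end{definition}

The \emph{layout} of a permutation is the sequence of the block indices of its symbols. Its \emph{pattern} is the element of $H=(S_b)^k$ that gives the order in which the symbols of each of $V_1,\dots,V_k$ appear. An admissible permutation is determined by its layout and pattern. Two patterns \emph{conflict} if they are at $\ell_\infty$-distance less than $d$ in every component.

\begin{lemma}\label{lem:layout}
Let $\sigma,\sigma'$ be rotations of admissible permutations $\alpha,\alpha'$, with $d_\infty(\sigma,\sigma')<d$. Then they are rotated by the same amount, and $\alpha,\alpha'$ have the same layout and conflicting patterns.
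\end{lemma}

\begin{IEEEproof}
Let $g=\sigma'\sigma^{-1}$, which changes every symbol by less than $d$. Suppose $g(1)\ne1$, and let $x=g^{-1}(1)$. Then $1<x<2d$ and $1<g(1)<g(2d)<3d$, so all these symbols lie in $V_0$. In $\sigma$, the symbols $1,x,2d$ occur in this cyclic order. The same positions of $\sigma'$ hold $g(1),1,g(2d)$. This is the reverse of the cyclic order required by admissibility. Hence $g(1)=1$, the rotations agree, and $d_\infty(\alpha,\alpha')<d$.

Suppose the layouts differ. Then for some $v=\max V_j$, the symbols up to $v$ occupy different sets of positions in $\alpha$ and $\alpha'$. So there are positions $p,p'$ with
\[
\alpha(p)\le v<\alpha'(p),\qquad \alpha'(p')\le v<\alpha(p').
\]
All four symbols are guards of this boundary. Admissibility of $\alpha$ and of $\alpha'$ then orders $p,p'$ in opposite ways, a contradiction. So the layouts agree, and the patterns conflict.
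\end{IEEEproof}

For $\pi\in H$, let $W_\pi$ be the set of admissible permutations with pattern $\pi$ in which $n$ precedes $2$. This is the set of linear extensions of a partial order. It is nonempty, as \eqref{eq:form} below shows.

\begin{lemma}\label{lem:avg}
There is a maximal set $C\subseteq H$ without conflicts such that
\[
\sum_{\pi\in C}|W_\pi|\ge\frac{A_\infty(n,d)}{n}\,e^{-O(d^{12})}.
\]
\end{lemma}

\begin{IEEEproof}
Classify all permutations by their layout and by the positions of the symbols of $V_0\cup V_{k+1}$. Each class is a copy of $H$, in which distance less than $d$ means conflict. Some class meets an optimal code in density at least $A_\infty(n,d)/n!$. So a largest set $C$ without conflicts has at least this density in $H$. Permute the positions in each component at random. This preserves conflicts, and puts each pattern in $C$ with probability $|C|/|H|$.

Apart from $1$ being first, membership in $\bigcup_{\pi\in H}W_\pi$ depends only on the relative order of the guards and the symbols of $V_0\cup V_{k+1}$. There are $S=O(kd)=O(d^{11})$ such symbols. The union is nonempty, so it has at least $(n-1)!/S!$ elements. Take expectations and use $\ln S!=O(d^{12})$.
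\end{IEEEproof}

Lemma \ref{lem:join} gives a cycle $\Gamma_\pi$ through all rotations of $W_\pi$, for each $\pi\in C$. By Lemma \ref{lem:layout}, these cycles together form a code of distance at least $d$. It remains to join them.

A \emph{variant} of a pattern is obtained by moving at most two symbols of one component, in either order, both to its start or both to its end. Variants arise from a fixed set of at most $n^3$ permutations of positions. Say that two patterns \emph{clash} if a variant of one conflicts with a variant of the other.

Apply Lemma \ref{lem:routes} with the order of multiplication in $H$ reversed, so that $B$ and $\Sigma$ act on symbols. Here $\Sigma$ consists of the exchanges of two consecutive values in one block. We have $|B|\le(2d)^n$ and $\Delta\le n^6|B|$. We obtain a tree on $C$, with routes, colored with
\[
Q\le4n^{11}(2d)^{3n}
\]
colors.

The connecting paths pass through permutations of the form
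\begin{equation}\label{eq:form}
[\,F_\varphi,\ P,\ 4,\ O,\ E,\ Y,\ P'\,],
\end{equation}
whose parts are as follows.
\begin{itemize}
\item The prefix is one of $F_0=(1,n,2,3)$, $F_1=(1,2,n,3)$ and $F_2=(1,2,3,n)$.
\item The \emph{odd zone} $O$ and its \emph{buffer} $P$ together hold $V_1,V_3,\dots,V_k$.
\item The \emph{even zone} $E$ and its buffer $P'$ together hold $V_2,V_4,\dots,V_{k-1}$.
\item The list $Y$ holds the rest of $V_0$ in increasing order, then the rest of $V_{k+1}$ in decreasing order.
\end{itemize}
Every such permutation is admissible. Its layout determines $\varphi$, the lengths of the buffers, and the layouts of the zones. A zone is \emph{full} if its buffer is empty.

For a full zone, consider the layouts made of $b$ consecutive groups, each group containing each block index of that zone once. The orders of one group can be listed so that consecutive ones differ by an adjacent transposition \cite{Joh}. Combining these lists as in the reflected Gray code gives such a list for the whole zone. Its length is at least
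\[
(\ell!)^b\ge(\ell/e)^{\ell b}\ge(2d)^{10n/3}\ge(4n^2+1)Q .
\]
In the list of each zone, reserve a separate run of $4n^2+1$ layouts for each color. To \emph{advance} a full zone is to move it to the next layout in its list. This is one adjacent transposition, and it does not change the pattern.

We now define the \emph{passage} of a tree edge $(\pi,\pi')$, for any fixed prefix $F_\varphi$. It starts with pattern $\pi$, empty buffers, and both zones in the first layout reserved for the color of the edge. Each step of the route exchanges two symbols $x,x'$ of one block. We carry it out by four \emph{moves}:
\begin{enumerate}
\item Move $x$ to the buffer of its zone.
\item Move $x'$ to that buffer.
\item Move $x'$ to the former place of $x$.
\item Move $x$ to the former place of $x'$.
\end{enumerate}
After each move we advance the \emph{other} zone. The four moves restore the layout of their own zone. Each zone is advanced at most $4n^2$ times, so it stays within its reserved run. The passage ends with pattern $\pi'$ and empty buffers. Every pattern in it is a variant of an element of the route.

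\begin{lemma}\label{lem:passage}
The layout of a member of a passage determines the color of the edge. Different members of one passage have different layouts.
\end{lemma}

\begin{IEEEproof}
Each member has a full zone, whose layout gives the color. Consecutive members have different layouts, since a move changes the length of a buffer and an advance changes the layout of a full zone. Now take two members at least two operations apart. One of the two operations after the earlier member advances a zone that is full in that member. In the later member, this zone is either not full or further along its list.
\end{IEEEproof}

\begin{lemma}\label{lem:small}
For $2\le d\le n^{1/13}$,
\[
G_\infty(n,d)\ge A_\infty(n,d)\,e^{-O(d^{12})}.
\]
\end{lemma}

\begin{IEEEproof}
Consecutive members of a passage differ by relocating one symbol. Starting from any rotation of one member, apply $t_n$ until the destination lies between the last symbol and the first, and then push the symbol. The result is a rotation of the next member. So a passage can be followed by pushes in either direction, without repeating a permutation.

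Fix an edge $(\pi,\pi')$. Let $\alpha\in W_\pi$ and $\alpha'\in W_{\pi'}$ be the first and last members of its passage with prefix $F_0$. By the last assertion of Lemma \ref{lem:join}, the following rotations of $\alpha$ are consecutive in $\Gamma_\pi$:
\begin{align*}
\alpha_1&=[4,\dots,1,n,2,3],&\alpha_2&=[3,4,\dots,1,n,2],\\
\alpha_3&=[2,3,4,\dots,1,n],&\alpha_4&=[n,2,3,4,\dots,1].
\end{align*}
Indeed, exchanging the last two symbols of $\alpha_1$, $\alpha_2$ or $\alpha_3$ breaks the cyclic order $1,n,2,3$. Define $\alpha'_1,\dots,\alpha'_4$ in $\Gamma_{\pi'}$ in the same way.

Delete $\alpha_3$, $\alpha'_2$ and $\alpha_3'$, and add two paths.
\begin{itemize}
\item From $\alpha_2$, push $n$. This enters the passage with prefix $F_1$. Follow it forward, rotate its last member until $1$ is at the bottom, and push $n$. This reaches $\alpha_4'$.
\item From $\alpha_1'$, push $n$. This enters the last member of the passage with prefix $F_2$. Follow it backward, rotate its first member until $1$ is at the bottom, and push $n$. This reaches $\alpha_4$.
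\end{itemize}
These paths merge the two cycles. Edges that meet at $\pi$ have different colors, so they use different members of $W_\pi$. We may therefore do this for every edge of the tree. The result is one cycle, which retains at least $n-2$ rotations of each member of each $W_\pi$, $\pi\in C$. Lemma \ref{lem:avg} gives the required size.

Suppose two distinct words of the cycle are at distance less than $d$. By Lemma \ref{lem:layout}, they come from distinct admissible permutations with the same layout and conflicting patterns. If $n$ precedes $2$ in this layout, both patterns lie in $C$. They are then equal, and so are the two permutations, a contradiction. Otherwise both permutations belong to passages with the same prefix. By Lemma \ref{lem:passage}, these are passages of distinct edges of one color. The two routes then clash, which is again a contradiction.
\end{IEEEproof}

\subsection{Construction for Large Distances}

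For large $d$ we build a single connected set $W$ and compare it with an upper bound. Let $\Phi$ be the function that equals $x\ln x$ at the nonnegative integers, with $\Phi(0)=0$, and is linear between consecutive integers. The bound is a weighted form of the code--anticode argument of \cite{TS}, in the manner of Shannon's fractional packing bound \cite{Sha}.

\begin{lemma}\label{lem:upper}
For $1\le d\le n$, $\ln A_\infty(n,d)\le d\,\Phi(n/d)$.
\end{lemma}

\begin{IEEEproof}
Write $n=md+r$ with $0\le r<d$. For $j\in[d]$, the class of $j$ modulo $d$ in $[n]$ has $n_j$ elements, where $n_j=m+1$ for $j\le r$ and $n_j=m$ otherwise. For $\theta$ uniform in $[0,1)$, let
\[
I=\{\,j+d\lfloor\theta n_j\rfloor:j\in[d]\,\}.
\]
Since $\lfloor\theta(m+1)\rfloor-\lfloor\theta m\rfloor\in\{0,1\}$, the set $I$ consists of $d$ consecutive integers. It contains each symbol of class $j$ with probability $1/n_j$.

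Take independent copies $I_1,\dots,I_n$. The box $I_1\times\dots\times I_n$ contains at most one word of a code of distance $d$. It contains any given permutation with probability $\prod_jn_j^{-n_j}$. Thus $\ln A_\infty(n,d)\le\sum_jn_j\ln n_j=d\,\Phi(n/d)$.
\end{IEEEproof}

\begin{lemma}\label{lem:large}
For $n^{1/13}<d<n$,
\[
\ln G_\infty(n,d)\ge d\,\Phi(n/d)-O(n^{25/26}\ln n).
\]
\end{lemma}

\begin{IEEEproof}
Put $q=\lfloor n^{1/26}\rfloor$, $h=\lceil d/q\rceil$ and $D=(q+1)h$. Since $d>q^2$, we have $h\ge q$ and $d\le D\le d(1+3/q)$. Choose an integer $a$ with $n/q+h<a\le n/q+2h$ such that $h$ divides $n'=n-a-q-2$. Then $a=O(n/q)$.

If $d>n-a-q-1$, then $d\,\Phi(n/d)=2(n-d)\ln2=O(n/q)$, and there is nothing to prove. So assume $d\le n-a-q-1$. Call $1,\dots,a$ \emph{low}, and call the $q+2$ largest symbols $x_0,\dots,x_{q+1}$ \emph{high}. Every high symbol exceeds every low symbol by at least $d$.

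Split the other $n'$ symbols into consecutive intervals of length $h$. Sort these intervals into $q+1$ classes according to their index modulo $q+1$, and let class $j$ have $m_j$ intervals. Let $W$ consist of all permutations
\[
[\,1,\dots,a,\ x_0,U_0,\ x_1,U_1,\ \dots,\ x_q,U_q,\ x_{q+1}\,],
\]
where $U_j$ is any interleaving of the intervals of class $j$, each listed in increasing order. This set is connected by adjacent transpositions, so Lemma \ref{lem:join} arranges its rotations in a cyclic Gray code.

Consider two different members of $W$. At the first position where they differ, they hold symbols from different intervals of one class. These symbols differ by more than $qh\ge d$. This settles pairs of words that are rotated by the same amount.

For unequal rotations, the low and high symbols serve as a synchronization pattern, as in \cite{Lev}. Each $U_j$ has length at most $n/(q+1)+h<a$. So every run of $a$ cyclically consecutive positions, other than the run of low symbols, contains a high symbol. Hence some low symbol of one word faces a high symbol of the other. The code therefore has distance at least $d$.

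By Stirling's bounds, $(m_jh)!/(h!)^{m_j}\ge m_j^{m_jh}(eh)^{-m_j}$. The integers $m_j$ differ by at most $1$ and have mean $n'/D$. Thus
\[
\ln|W|\ge D\,\Phi(n'/D)-(n/h)\ln(eh).
\]
The slope of $\Phi$ on $[0,n]$ lies between $0$ and $2\ln n$, and $0\le n/d-n'/D=O(n/(dq))$. Since $D\ge d$ and $h\ge q$, we obtain $\ln|W|\ge d\,\Phi(n/d)-O((n/q)\ln n)$.
\end{IEEEproof}

\subsection{Size and Redundancy}

\begin{theorem}\label{th:inf}
There is an absolute constant $c$ such that, for all $2\le d<n$,
\[
G_\infty(n,d)\ge A_\infty(n,d)\exp\big(-c\min\{d^{13},n^{0.97}\}\big).
\]
In particular, $G_\infty(n,d)=\Theta(A_\infty(n,d))$ for fixed $d$. As $n\to\infty$, uniformly for $2\le d<n$,
\[
\ln\frac{n!}{G_\infty(n,d)}=(1+o(1))\ln\frac{n!}{A_\infty(n,d)} .
\]
\end{theorem}

\begin{IEEEproof}
For $d\le n^{1/13}$ apply Lemma \ref{lem:small}, noting that $d^{12}\le n^{12/13}$. For larger $d$ the minimum equals $n^{0.97}$, and we apply Lemmas \ref{lem:upper} and \ref{lem:large}. The last claim follows because $A_\infty(n,d)\le n!/2^{\lfloor n/2\rfloor}$ for $d\ge2$ \cite{TS}, so the redundancy is $\Omega(n)$.
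\end{IEEEproof}

For comparison with earlier Gray codes, recall the Gilbert--Varshamov bound $A_\infty(n,d)\ge n!/((2d-1)!)^{n/(2d-1)}$ \cite{KLTT}. The inequality of arithmetic and geometric means gives $((2d-1)!)^{1/(2d-1)}<d$. So for every fixed $d\ge2$, our codes are exponentially larger than those of \cite{YS12,WF,YS17}. At $d=n/2$, Lemma \ref{lem:large} gives size $2^{n-o(n)}$, where the construction of \cite{YS17} gives about $3^{n/2}$.

\section{Conclusion}\label{sec:con}

We have shown that an error-correcting code for rank modulation can be required to be a cyclic Gray code at the cost of a constant factor for each fixed distance. For growing distances the cost is a vanishing fraction of the redundancy. This holds in both metrics, so any future improvement in the size of unrestricted codes carries over to Gray codes with no greater loss.

Three questions remain. First, our constants depend on $d$, and we do not know whether $G(n,d)/A(n,d)$ tends to $1$ for fixed $d\ge3$ in either metric. Second, Theorem \ref{th:K} does not cover $d=n-o(n)$. Some loss is unavoidable there: at $d=n-1$ only $t_n$ may be used, so $G_\cK(n,n-1)=n$. It would be interesting to locate the distance at which the Gray property starts to be costly. Third, our results concern size only. Since they start from arbitrary codes, they do not supply efficient successor, ranking or unranking functions like those of \cite{YS12,YS17}. Starting from algebraic codes such as those of \cite{BM} may lead to such functions.

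\end{document}
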